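\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{power sums and distinct zeros of the riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short unconditional proof, based on a Toeplitz matrix of power sums, that asymptotically at least three quarters of the zeros of the Riemann zeta-function are distinct. This contains Wu's bound of $66.036\%$.
\end{abstract}
\maketitle

\section{Introduction}
Write $s=\sigma+it$, and let $\rho=\beta+i\gamma$ run over the non-trivial zeros of the Riemann zeta-function $\zeta(s)$. None of these zeros is real. We denote by $N(T)$ the number of zeros with $0<\gamma\le T$ counted with multiplicity, and by $N_d(T)$ their number when each is counted once. By the Riemann--von Mangoldt formula \cite[Chapter 14]{MV},
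\begin{align}
\label{RvM}
   N(T)\sim\frac{T}{2\pi}\log T.
\end{align}
The Simple Zero Conjecture predicts that $N_d(T)=N(T)$.

Using mollifiers, Farmer \cite{Far} showed that at least $63.9\%$ of the zeros are distinct, and Wu \cite{Wu} obtained $66.036\%$. Ki and Lee \cite{KL} obtained $70\%$. In 2026 an argument found by Claude and verified by Alp\"oge and Furman \cite{AF} gave more than $5/6$. It combines Montgomery's second moment \cite{Mon} with a rank--trace inequality for a finite compression of Weil's Hermitian form. Lamzouri \cite{Lam} gave a simpler proof, from a Hilbert space inequality and the unconditional pair correlation theorem of \cite{BGST}. Ye \cite{Ye} gave another, in which the pair correlation formula is derived by the method of Murty and Zaharescu \cite{MZ}. A computer-assisted refinement \cite{Kna} reaches $83.9\%$.

The purpose of this paper is to prove Wu's theorem as simply as possible. We obtain it in the following form.

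\begin{theorem}
\label{thm1}
As $T\to\infty$ we have $N_d(T)\ge(3/4-o(1))N(T)$. In particular,
\begin{align}
   N_d(T)\ge0.66036N(T)\notag
\end{align}
for all sufficiently large $T$.
\end{theorem}

Throughout, $L=\log T$ and implied constants are absolute. Besides (\ref{RvM}), the functional equation and Stirling's formula, we quote two textbook facts. One is Mertens' estimate \cite[Theorem 2.7]{MV},
\begin{align}
\label{Mer}
   \sum_{n\le x}\frac{\Lambda(n)}{n}=\log x+O(1)\qquad(x\ge1).
\end{align}
The other \cite[Lemma 12.2]{MV} is that every interval $[U,U+1]$ with $U\ge2$ contains a number $T$, not the ordinate of a zero, such that
\begin{align}
\label{good}
   \frac{\zeta'}{\zeta}(\sigma\pm iT)\ll L^2\qquad(-1\le\sigma\le2).
\end{align}
Since $N_d$ is non-decreasing and $N(T+1)\sim N(T)$, it suffices to prove the theorem for such $T$. From now on $T$ is large and satisfies (\ref{good}).

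Put
\begin{align}
   h=\frac{\pi}{T},\qquad M=\Big\lfloor\frac{L-4\log L}{h}\Big\rfloor,\qquad z_\rho=e^{h(\rho-1/2)},\notag
\end{align}
and consider the power sums
\begin{align}
   p_k=\sum_{|\gamma|<T}z_\rho^{\,k}\qquad(k\in\mathbb Z),\notag
\end{align}
in which zeros are repeated according to multiplicity. The symmetries $\rho\mapsto\bar\rho$ and $\rho\mapsto1-\rho$ show that $p_k$ is real and that $p_{-k}=p_k$. By (\ref{RvM}),
\begin{align}
\label{size}
   p_0=2N(T)\sim\frac{TL}{\pi}\sim M.
\end{align}

Let $A$ be the real symmetric matrix $(p_{j-k})_{1\le j,k\le M}$. A zero $\rho$ of multiplicity $m$ contributes to $A$ the matrix $(mz_\rho^{\,j}z_\rho^{-k})_{j,k}$. This has rank one, whatever the value of $m$ and wherever $\rho$ lies. Hence $A$ has at most $2N_d(T)$ non-zero eigenvalues, and the Cauchy--Schwarz inequality applied to them gives
\begin{align}
\label{CS}
   (\tr A)^2\le2N_d(T)\tr(A^2).
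\end{align}
Summing along the diagonals of $A$, we find
\begin{align}
\label{traces}
   \tr A=Mp_0,\qquad \tr(A^2)=M(p_0^2+2W),
\end{align}
where
\begin{align}
   W=\sum_{k=1}^{M}\Big(1-\frac kM\Big)p_k^2.\notag
\end{align}
Therefore
\begin{align}
\label{key}
   N_d(T)\ge\frac{M/2}{1+2W/p_0^2}.
\end{align}
All that remains is to bound $W$ from above. We approximate $p_k$ in section \ref{sec2} and bound $W$ in section \ref{sec3}.

Several of these ideas come from earlier work. Counting distinct roots by the rank of a matrix of power sums goes back to Hermite and Sylvester. Counting zeros of $\zeta(s)$ by comparing a rank with two traces is the idea of \cite{AF}. The standard inequality behind (\ref{CS}) is recorded in \S3 of that paper, and the constant $3/4$ follows at once from it and the estimates there. The contour integral in section \ref{sec2} is Landau's \cite{Lan}, made uniform in \cite{Gon,MZ,FZ}. The closest work to ours is that of Ye \cite{Ye}, who uses this integral and isolates the nearest integer, as we do.

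What we add is to sample Landau's sum $\sum x^{\rho-1/2}$ at the points $x=e^{k\pi/T}$, instead of integrating its square against a test function. At these points the functions $t\mapsto x^{it}$ are orthogonal on $[-T,T]$. The peak at $x=1$, which needs its own evaluation in a pair correlation formula, is then exactly the diagonal of $A$, and the main term of the gamma factor vanishes from every other entry. Bessel's inequality controls both the rest of the gamma factor and the primes. We need no mollifier, smoothing, pair correlation theorem or mean value theorem for Dirichlet polynomials. Because (\ref{CS}) suffices, we also have no need to distinguish zeros on the critical line from zeros off it.

\section{a formula for $p_k$}
\label{sec2}
For a continuous function $g$ on $[-T,T]$ let
\begin{align}
   \widehat g(k)=\frac1{2\pi}\int_{-T}^{T}g(t)e^{ikht}\,dt.\notag
\end{align}
Since $h=\pi/T$, Bessel's inequality reads
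\begin{align}
\label{Bes}
   \sum_{k\in\mathbb Z}|\widehat g(k)|^2\le\frac{T}{2\pi^2}\int_{-T}^{T}|g(t)|^2\,dt.
\end{align}
For $g(t)=n^{-it}$ we have $\widehat g(k)=D(kh-\log n)$, where
\begin{align}
   D(u)=\frac{\sin Tu}{\pi u},\qquad D(0)=\frac T\pi.\notag
\end{align}

\begin{lemma}
\label{lem1}
For $1\le k\le M$ let $n_k=\lfloor e^{kh}+1/2\rfloor$, and put
\begin{align}
   q_k=-\frac{\Lambda(n_k)}{\sqrt{n_k}}\,D(kh-\log n_k).\notag
\end{align}
Then
\begin{align}
   \sum_{k=1}^M(p_k-q_k)^2\ll T^2.\notag
\end{align}
\end{lemma}

\begin{proof}
Let $x=e^{kh}$ and $c=1+1/L$, so that $1<x\le T/L^4$ and $x^{c-1/2}\ll\sqrt x$. We integrate $\frac1{2\pi i}\frac{\zeta'}{\zeta}(s)x^{s-1/2}$ around the rectangle with vertices $c\pm iT$, $-1\pm iT$. By the residue theorem the result is $p_k-\sqrt x$. By (\ref{good}) the horizontal sides contribute $O(\sqrt xL^2)$.

The left side contributes $-x^{-3/2}\widehat G(k)$, where
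\begin{align}
   G(t)=\frac{\zeta'}{\zeta}(-1+it)+L.\notag
\end{align}
Here we were free to add the constant $L$, because $\int_{-T}^Te^{ikht}dt=0$ for $k\ne0$. The functional equation, in the form
\begin{align}
   \frac{\zeta'}{\zeta}(s)=\log\pi-\frac{\zeta'}{\zeta}(1-s)-\frac12\frac{\Gamma'}{\Gamma}\Big(\frac s2\Big)-\frac12\frac{\Gamma'}{\Gamma}\Big(\frac{1-s}2\Big),\notag
\end{align}
and Stirling's formula give $G(t)=\log\frac{T}{|t|+1}+O(1)$. Thus $\int_{-T}^T|G(t)|^2dt\ll T$, and by (\ref{Bes})
\begin{align}
\label{left}
   \sum_{k\in\mathbb Z}|\widehat G(k)|^2\ll T^2.
\end{align}

On the right side the Dirichlet series for $\zeta'/\zeta$ converges absolutely. Integrating term by term, we see that this side contributes
\begin{align}
   -\sum_{n\ge1}\frac{\Lambda(n)}{\sqrt n}\Big(\frac xn\Big)^{c-1/2}D\Big(\log\frac xn\Big).\notag
\end{align}
The term $n=n_k$ equals $q_k+O(1)$. Indeed $|\log(x/n_k)|\le1$, and $(e^{(c-1/2)u}-1)D(u)\ll1$ for $|u|\le1$. In the other terms $|x-n|\ge1/2$, and we use $|D(u)|\le1/|u|$. If $x/2<n<2x$ then $|\log(x/n)|\ge|x-n|/(2n)$, and otherwise $|\log(x/n)|\ge\log2$. So these terms contribute
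\begin{align}
   \ll\sqrt x\,\Bigg(\sum_{\substack{x/2<n<2x\\ n\ne n_k}}\frac{\log n}{|x-n|}+\sum_{n\ge1}\frac{\log n}{n^c}\Bigg)\ll\sqrt xL^2.\notag
\end{align}

Collecting the four sides, we obtain
\begin{align}
   p_k-q_k\ll|\widehat G(k)|+e^{kh/2}L^2.\notag
\end{align}
The lemma follows on squaring and summing, by (\ref{left}) and the bound
\begin{align}
   L^4\sum_{k=1}^Me^{kh}\ll\frac{L^4e^{Mh}}{h}\ll T^2.\notag
\end{align}
\end{proof}

\section{upper bound for $W$}
\label{sec3}
We first bound $W$ with $q_k$ in place of $p_k$, grouping the terms according to the value $n$ of $n_k$. If $1\le k\le M$ and $n_k=n$, then $n\le T$ and $kh\ge\log n-1$. Since $Mh\le L$, it follows that
\begin{align}
   1-\frac kM\le1-\frac{kh}{L}\le\frac{L+1-\log n}{L}.\notag
\end{align}
Moreover, (\ref{Bes}) with $g(t)=n^{-it}$ gives
\begin{align}
   \sum_{k\in\mathbb Z}D(kh-\log n)^2\le\frac{T^2}{\pi^2}.\notag
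\end{align}
Using also $\Lambda(n)\le\log n$, we get
\begin{align}
   \sum_{k=1}^M\Big(1-\frac kM\Big)q_k^2\le\frac{T^2}{\pi^2L}\sum_{n\le T}\frac{\Lambda(n)}{n}(\log n)(L+1-\log n).\notag
\end{align}
By (\ref{Mer}) and partial summation, the sum over $n$ equals
\begin{align}
   \int_0^Lu(L+1-u)\,du+O(L^2)=\frac{L^3}{6}+O(L^2).\notag
\end{align}
The weights $1-k/M$ lie in $[0,1]$, so Minkowski's inequality and Lemma \ref{lem1} now give
\begin{align}
   W^{1/2}\le\frac{TL}{\pi\sqrt6}+O(T).\notag
\end{align}
In view of (\ref{size}), this shows that
\begin{align}
\label{Wbound}
   W\le\Big(\frac16+o(1)\Big)p_0^2.
\end{align}

\section{completion of the proof}
We insert (\ref{Wbound}) into (\ref{key}) and recall from (\ref{size}) that $M/2\sim N(T)$. This gives
\begin{align}
   N_d(T)\ge\frac{1+o(1)}{1+1/3}\,N(T)=\Big(\frac34+o(1)\Big)N(T).\notag
\end{align}
Since $3/4>0.66036$, the proof of Theorem \ref{thm1} is complete.

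\medskip
\noindent\textit{Remark.} Nothing is lost by sampling: the same matrix yields the constants $2/3$ and $5/6$ of \cite{AF} if (\ref{CS}) is replaced by the counting argument of that paper. Its Lemma 3.2 states that
\begin{align}
   r\ge2\tr P+4\tr Q-4b-\tr\big((P+Q)^2\big)\notag
\end{align}
whenever $P$ is positive semidefinite of rank at most $r$ and $Q$ is Hermitian with at most $b$ positive eigenvalues. Among the distinct zeros with $|\gamma|<T$, let $r$ count the simple zeros on the critical line. Let $b$ count the multiple zeros on the line together with the pairs $\{\rho,1-\bar\rho\}$ off it. Split $A/M=P+Q$ accordingly. Then $\tr P=r$, $\tr Q=p_0-r$, and each of the $b$ summands of $Q$ is Hermitian with at most one positive eigenvalue. So (\ref{traces}) and (\ref{Wbound}) give $3r+4b\ge(8/3-o(1))p_0$. As $r+2b\le p_0$, we obtain $r\ge(2/3-o(1))p_0$ and $r+b\ge(5/6-o(1))p_0$.

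\end{document}
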